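\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\ut}{\underline{\tau}}

\title{A Prototype Knockoff Filter without Data Splitting\\ or Extra Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A common task in linear regression is to select groups of correlated features while controlling the false discovery rate (FDR). For $p$ features in $k$ groups, the prototype knockoff filter of Chen, Hou and Hou \cite{CHH} does this exactly, provided that the prototypes are chosen on a separate part of the data and at least $p+k$ observations remain. In this paper, we remove both requirements. Our filter chooses the prototypes from all $n$ observations and controls the group FDR exactly for every design of full column rank, including $n=p$, with unknown noise level and any antisymmetric statistic. For groups of size one, it is an exact knockoff filter in the range $p\le n<2p$. The filter builds knockoffs from an upper confidence bound for the noise level and then prunes its discoveries. With slightly randomized prototypes, the pruning changes nothing with probability tending to one when $n-p\gg\log^2k$, and this threshold is sharp. For sparse signals and well conditioned designs, the filter attains the optimal detection threshold even when $n=p$. We also show that exact i.i.d.\ null signs cannot be extended to $n-p=o(k)$ without losing sensitivity to weak signals.
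\end{abstract}

\section{Introduction}

When the features of a regression fall into highly correlated clusters, the data can often identify the relevant clusters although they cannot identify the relevant features. One then wants to select clusters and to bound the expected proportion of false selections. The knockoff filter of Barber and Cand\`es \cite{BC15} and its group versions \cite{RT,DB,CHH} give such a bound in finite samples without knowledge of the noise level. They pay for it with observations. In general each knockoff variable uses one residual degree of freedom, and a prototype chosen from the response needs further observations of its own. We show that neither is necessary for exact FDR control.

\subsection{A brief review of knockoff filters for group selection}

We consider the model $y=X\beta+\e$, where $X\in\R^{n\times p}$ is fixed, $\e\sim N(0,\sigma^2I_n)$, and $\beta$ and $\sigma>0$ are unknown. The features are partitioned into groups $C_1,\dots,C_k$, the largest of which has size $m$. Group $i$ is null if $\beta_{C_i}=0$, and $H_0$ is the set of null groups. For a selected set $\hat S$ of groups and a level $q\in(0,1]$, put
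\[
FDR_{group}=\E\frac{|\hat S\cap H_0|}{|\hat S|\vee1},\qquad
mFDR_{group}=\E\frac{|\hat S\cap H_0|}{|\hat S|+q^{-1}} .
\]
A knockoff filter computes a statistic $W\in\R^k$ and selects $\{i:W_i\ge T\}$, where $T$ is one of
\begin{equation}\label{eq:T}
T_j=\min\Big\{t\in\{|W_1|,\dots,|W_k|\}\setminus\{0\}:\ \frac{j+\#\{i:W_i\le-t\}}{\#\{i:W_i\ge t\}\vee1}\le q\Big\},\qquad j=0,1,
\end{equation}
with $\min\emptyset=\infty$. If the signs of the null $W_i$ are i.i.d.\ fair coins given the rest of $W$, then $T_0$ (knockoff) controls the mFDR and $T_1$ (knockoff+) controls the FDR \cite{BC15}.

Building on Reid and Tibshirani \cite{RT}, Chen, Hou and Hou construct knockoffs for one prototype in each group. Their main result \cite[Theorem 2.1]{CHH} gives both guarantees when the prototypes are chosen from $n_1$ of the observations and $n-n_1\ge p+k$.

\subsection{A prototype knockoff filter on the full data}

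Our only assumption on the design is that no feature lies in the span of the other groups. This holds whenever $X$ has full column rank, and it allows exact collinearity within groups. Let $\nu=n-\rank X\ge0$ be the number of residual degrees of freedom.

Theorem \ref{thm:main} gives both guarantees for every $\nu\ge0$, with prototypes chosen from all observations. Every group receives a knockoff, under the same feasibility constraint as in \cite{CHH}.

The construction has two ingredients. First, swapping a prototype with its knockoff does not change the marginal correlations of the other groups. The selection bias therefore factors over the groups, and a nonlinear swap removes it. Second, suppose that the knockoffs are built with too large a variance. Then the likelihood ratio of a single null swap is at least one whenever the swap decreases $\|y\|$, and it has a computable lower bound otherwise. A final pruning step uses these bounds.

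An error guarantee is useful only if the pruning is mild, and we prove this in two settings. Theorem \ref{thm:res} holds for arbitrary designs, signals and statistics. It shows that the pruning is inactive with high probability when $\nu\gg\log^2k$. If a fixed fraction of the groups is selected, then $\nu\to\infty$ already makes the loss negligible. Theorem \ref{thm:sparse} treats sparse signals and allows $\nu=0$.

\subsection{Limits of knockoffs with an unknown noise level}

One would prefer to have exact i.i.d.\ null signs for every $\nu$, with the quality of known-variance knockoffs, so that no pruning is needed. Proposition \ref{prop:signs} shows that this requires $\nu\ge2k/\pi$, even for nonlinear and randomized constructions. Propositions \ref{prop:plug} and \ref{prop:dense} show that the conditions $\nu\gg\log^2k$ and $\nu\to\infty$ above are sharp.

Section \ref{sec:filter} reviews the closest methods, constructs the filter and proves its guarantees. Section \ref{sec:limits} contains the lower bounds.

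\section{Prototype knockoff filters on the full data}\label{sec:filter}

We summarize the two constructions on which we build before introducing our filter. For $a\in C_i$, let $\bar X_a\ne0$ be the residual of $X_a$ after projection onto the span of the other groups. Let $y_\perp$ be the residual of $y$ after projection onto the span of $X$.

\subsection{Chen-Hou-Hou's prototype knockoff filter}

The filter of \cite{CHH} splits the rows into $(X^{(1)},y^{(1)})$ and $(X^{(2)},y^{(2)})$. The prototype $P_i\in C_i$ maximizes the absolute marginal correlation in the first part. In the second part, its knockoff is built so that the difference between prototype and knockoff is orthogonal to all other groups. No constraint involves the remaining features of group $i$, so strong correlation within a group does not force the knockoff to be close to the prototype. The first part is then recycled as in \cite{BC19}. With the recommended split, the method needs $n\ge1.25(p+k)$.

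\subsection{Barber-Cand\`es' row augmentation and later work}

For $p<n<2p$, Barber and Cand\`es \cite[Section 2.1.2]{BC15} append zero rows to $X$ and simulated $N(0,\hat\sigma^2)$ entries to $y$. This is exact when $\sigma$ is known, and they present it as an approximation otherwise. Li and Fithian \cite{LF} obtain exact knockoffs when $\nu$ is at least the rank of the covariance of the added noise. The calibrated knockoffs of \cite{LFL} start from the construction for $n\ge2p$.

Freestone, Tarr, Muller and Keich \cite{FTMK} recently obtained exact control for $n>p+2$. They screen with a perturbed response and give nontrivial knockoffs to at most $n-p-2$ features, which also bounds the number of discoveries. Outside the knockoff framework, conditional calibration of $t$-tests controls the FDR for $n>p$ \cite{FL}. We know of no earlier exact knockoff filter for general designs and unknown $\sigma$ that gives knockoffs to all $k$ groups when $\nu\ll k$.

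\subsection{The full-data prototype filter}

\paragraph{Step 1}
Choose the prototypes. For each group, fix a probability distribution $\pi_i(\cdot\mid t)$ on $C_i$ that depends measurably on $t\in\R^{|C_i|}$. Given $y$, draw $P_i\sim\pi_i(\cdot\mid X_{C_i}^Ty)$ independently. The deterministic rule $P_i=\arg\max_{a\in C_i}|X_a^Ty|$ is allowed.

\paragraph{Step 2}
Bracket the variance. Fix $\alpha\in[0,1)$. Given $y$, and independently of $P$, draw an auxiliary variable $\omega$ with a known density $\kappa(\omega\mid y)$ with respect to a fixed $\sigma$-finite measure. One may take $\omega$ constant and $\kappa=1$. From $(\omega,y_\perp)$ compute numbers $0\le\ut\le\tau$, with $0<\tau<\infty$, such that the event $\mathcal C=\{\ut\le\sigma^2\le\tau\}$ satisfies
\begin{equation}\label{eq:cover}
\PP(\mathcal C)\ge1-\alpha q\quad\text{for all }\beta,\sigma .
\end{equation}
Section \ref{sec:cost} gives two brackets, the second of which exists for every design. If $\sigma$ is known, take $\alpha=0$, $\kappa=1$ and $\ut=\tau=\sigma^2$.

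\paragraph{Step 3}
Construct the knockoffs. Put $u_i=\bar X_{P_i}/\|\bar X_{P_i}\|$, $U=(u_1,\dots,u_k)$ and $G=U^TU$. As a function of $P$, choose $\Gamma=\diag(\gamma_1,\dots,\gamma_k)\succeq0$ with $\Gamma^{1/2}G\Gamma^{1/2}\preceq I$. Let $B=(I-\Gamma^{1/2}G\Gamma^{1/2})^{1/2}$, with columns $B_i$. Then the vectors $d_i=(\sqrt{\gamma_i}\,u_i,B_i)\in\R^{n+k}$ are orthonormal.

Given $(y,P,\omega)$, draw $z\sim N(0,\tau I_k)$, and put
\[
Y=(y,z),\qquad x_i=d_i^TY,\qquad Y^\circ=(y^\circ,z^\circ)=Y-\sum_ix_id_i .
\]
Define
\[
h_i(x)=\pi_i\big(P_i\mid X_{C_i}^T(y^\circ+x\sqrt{\gamma_i}\,u_i)\big).
\]
Let $\mu_i$ be the probability measure on $\R$ with density proportional to $h_i(x)e^{-x^2/2\tau}$, and let $F_i$ be its distribution function. The $i$th swap is
\begin{equation}\label{eq:swap}
\tilde x_i=F_i^{-1}\big(1-F_i(x_i)\big),\qquad Y^{[i]}=(y^{[i]},z^{[i]})=Y+(\tilde x_i-x_i)d_i ,
\end{equation}
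where $F_i^{-1}$ is the quantile function. For the $\arg\max$ rule, $h_i$ is piecewise constant and $F_i$ is explicit.

To relate this to the usual construction, let $\tilde X_{P_i}$ be the reflection of $(X_{P_i},0)$ in the hyperplane $d_i^\perp$. The prototypes and their reflections have a knockoff Gram matrix with $s_i=2\gamma_i\|\bar X_{P_i}\|^2$. The condition on $\Gamma$ is the semidefinite constraint of \cite{CHH}, applied to the whole design, so their equi-correlated and SDP choices are available. The scores of the prototype and its knockoff are
\[
Z_i=X_{P_i}^Ty,\qquad \tilde Z_i=X_{P_i}^Ty^{[i]} .
\]
If the prototype does not depend on $y$, then $\tilde x_i=-x_i$ and $\tilde Z_i=\tilde X_{P_i}^TY$.

\paragraph{Step 4}
Run the knockoff selection. Write $W^{[i]}$ for a vector $W$ with the sign of its $i$th entry reversed. Compute any statistic $W=W(P,\omega,Y)$ that is antisymmetric, meaning that $W(P,\omega,Y^{[i]})=W^{[i]}$ almost surely for each $i$. The $i$th swap exchanges $Z_i$ with $\tilde Z_i$ and fixes the other scores. Hence the usual Lasso and matching pursuit statistics, computed from the Gram matrix and $(Z,\tilde Z)$, qualify.

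Take $(T,c)=(T_0,q^{-1})$ for the knockoff version and $(T,c)=(T_1,0)$ for the knockoff+ version. Put
\[
\hat S_0=\{i:W_i\ge T\},\qquad N=\#\{i:W_i\le-T\}.
\]
We call $\hat S_0$ the uncorrected selection. By \eqref{eq:T},
\begin{equation}\label{eq:slack}
1+N\le q(|\hat S_0|+c)\quad\text{if }\hat S_0\ne\emptyset .
\end{equation}

\paragraph{Step 5}
Prune. Let $\delta_i=\|y\|^2-\|y^{[i]}\|^2=(u_i^Ty)^2-(u_i^Ty^{[i]})^2$ and $\delta_i^-=\max(-\delta_i,0)$. Define
\begin{equation}\label{eq:a}
a_i=(1-\alpha)\,\min\Big\{1,\frac{\kappa(\omega\mid y^{[i]})}{\kappa(\omega\mid y)}\Big\}\,
\exp\Big(-\frac{\delta_i^-}{2}\Big(\frac1{\ut}-\frac1\tau\Big)\Big).
\end{equation}
If $\ut=0$, the exponential is read as $\one\{\delta_i\ge0\}$. Draw an independent $\xi$ uniformly from $(0,1)$, and put
\[
S(r)=\{i\in\hat S_0:\ \xi(1+N)\le q\,a_i(r+c)\},\qquad r^*=\max\{r\in\{0,\dots,k\}:|S(r)|\ge r\}.
\]
Select $\hat S=S(r^*)$. Since $S(r)$ increases with $r$, we have $|\hat S|=r^*$ and
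\begin{equation}\label{eq:keep}
A\subset S(|A|)\ \Longrightarrow\ A\subset\hat S .
\end{equation}
If $\sigma$ is known, then all $a_i=1$, and $\hat S=\hat S_0$ by \eqref{eq:slack}.

\medskip
Several devices here are borrowed. The coordinates $x_i$ are those of \cite{BC19,LF}. Weighting by the selection probability comes from selective inference \cite{LSST,TT,RT}, and reflecting a quantile comes from the masking of \cite{AdaPT}. The use of a confidence set for a nuisance parameter follows \cite{BB}. Step 5 applies randomized pruning \cite{FL,XR} to a weighted form of the knockoff e-values of \cite{RB}.

Our main result is that this filter has exact error control.

\begin{thm}\label{thm:main}
Suppose that no feature lies in the span of the other groups. For any prototype rules, any bracket satisfying \eqref{eq:cover}, any antisymmetric statistic, any $q\in(0,1]$ and all $\beta,\sigma$, the knockoff and knockoff+ versions of the full-data prototype filter satisfy, respectively,
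\[
mFDR_{group}\le q,\qquad FDR_{group}\le q .
\]
\end{thm}

The theorem follows from two lemmas. The first takes the place of the i.i.d.\ sign property.

\begin{lem}[Swap inequality for the null groups]\label{lem:swap}
For every $i\in H_0$ and every measurable $f:\R^k\to[0,\infty)$,
\[
\E\big[\one_{\mathcal C}\,a_i\,f(W)\big]\le(1-\alpha)\,\E f(W^{[i]}).
\]
\end{lem}

\begin{proof}
The joint density of $(y,P,\omega,z)$ is a constant multiple of
\[
e^{-\|y-X\beta\|^2/2\sigma^2}\,\kappa(\omega\mid y)\,\tau^{-k/2}e^{-\|z\|^2/2\tau}\prod_j\pi_j(P_j\mid X_{C_j}^Ty).
\]
For fixed $P$, the map $Y\mapsto(Y^\circ,x)$ is an orthogonal change of coordinates, and $y=y^\circ+\sum_j\sqrt{\gamma_j}\,x_ju_j$. Each $u_j$ lies in the span of $X$, so $y_\perp$ is a function of $Y^\circ$. Thus $(P,\omega,Y^\circ)$ determines $\ut$, $\tau$, $\one_{\mathcal C}$ and the functions $h_j$. We condition on this triple.

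Since $X_{C_j}^Tu_l=0$ for $l\ne j$, we have $\pi_j(P_j\mid X_{C_j}^Ty)=h_j(x_j)$. Also $\|z\|^2=\|Y^\circ\|^2+\|x\|^2-\|y\|^2$. Hence the $\mu_j$ are almost surely well defined, and the conditional law of $x$ is proportional to $g(y)\,d\mu(x)$, where
\[
\mu=\mu_1\otimes\dots\otimes\mu_k,\qquad
g(y)=\kappa(\omega\mid y)\exp\Big(\frac{y^TX\beta}{\sigma^2}-\frac{\|y\|^2}2\Big(\frac1{\sigma^2}-\frac1\tau\Big)\Big).
\]
The measure $\mu_i$ has no atoms. So under $\mu_i$ the variable $F_i(x_i)$ is uniform, and $F_i^{-1}(F_i(x_i))=x_i$ almost everywhere. It follows that the $i$th swap preserves $\mu$ and is $\mu$-almost everywhere its own inverse.

Since $i$ is null, $u_i^TX\beta=0$. Therefore, wherever $g(y)>0$,
\[
\frac{g(y^{[i]})}{g(y)}=\frac{\kappa(\omega\mid y^{[i]})}{\kappa(\omega\mid y)}\exp\Big(\frac{\delta_i}2\Big(\frac1{\sigma^2}-\frac1\tau\Big)\Big).
\]
On $\mathcal C$ we have $0\le\sigma^{-2}-\tau^{-1}\le\ut^{-1}-\tau^{-1}$, so $a_i\,g(y)\le(1-\alpha)g(y^{[i]})$. Thus, on $\mathcal C$,
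\[
\int a_if(W)g(y)\,d\mu\le(1-\alpha)\int f(W)g(y^{[i]})\,d\mu=(1-\alpha)\int f(W^{[i]})g(y)\,d\mu .
\]
The equality uses the swap as a change of variables, together with antisymmetry. Divide by $\int g(y)\,d\mu$ and average over $(P,\omega,Y^\circ)$.
\end{proof}

The second lemma is the deterministic leave-one-out argument of Barber, Cand\`es and Samworth \cite{BCS}. We include its proof. Regard $T$ and $N$ as functions of $W$, and put $f_i(W)=\one\{W_i\ge T\}/(1+N)$.

\begin{lem}\label{lem:loo}
For every $W\in\R^k$ we have $\sum_if_i(W^{[i]})\le1$.
\end{lem}

\begin{proof}
Let $t_i=T(W^{[i]})$. The nonzero terms are indexed by $J=\{i:W_i\le-t_i\}$. Suppose that $i,j\in J$ and $t_i\le t_j$. Both $W_i$ and $W_j$ are at most $-t_i$, so the counts in \eqref{eq:T} at $t=t_i$ are the same for $W^{[i]}$ and $W^{[j]}$. Hence $t_j\le t_i$. All $t_i$ with $i\in J$ therefore have a common value $t$, and each nonzero term equals $1/\#\{j:W_j\le-t\}\le1/|J|$.
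\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the convention $0/0=0$. Fix everything except $\xi$, let $i\in\hat S_0$, and put $v=qa_i/(1+N)$. Group $i$ is selected exactly when $\xi\le v(r^*(\xi)+c)$. Since $r^*$ is nonincreasing in $\xi$, these values of $\xi$ form an interval with endpoints $0$ and some $\xi^*$. If $\xi\le\xi'$ both lie in the interval, then $v(r^*(\xi)+c)\ge v(r^*(\xi')+c)\ge\xi'$. So $v(r^*(\xi)+c)\ge\xi^*$ throughout the interval, and
\[
\int_0^1\frac{\one\{i\in\hat S\}}{|\hat S|+c}\,d\xi\le v=q\,a_if_i(W).
\]
For $i\notin\hat S_0$ the integral and $f_i(W)$ both vanish. By \eqref{eq:cover} and the two lemmas,
\[
\E\frac{|\hat S\cap H_0|}{|\hat S|+c}
\le\PP(\mathcal C^c)+q\sum_{i\in H_0}\E[\one_{\mathcal C}a_if_i(W)]
\le\alpha q+(1-\alpha)q\,\E\sum_if_i(W^{[i]})\le q. \qedhere
\]
\end{proof}

\begin{remark}\label{rem:old}
Theorem \ref{thm:main} contains \cite[Theorem 2.1]{CHH}. If $\nu\ge k$, rotate the observations so that the last $k$ rows of $X$ vanish, and use the last $k$ responses as $z$. This is the case $\tau=\sigma^2$, with no pruning. For fixed prototypes the swap is $x_i\mapsto-x_i$, so the value of $\sigma$ is never used. Applying this to $(X^{(2)},y^{(2)})$ conditionally on $y^{(1)}$ gives their result.

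When $\nu\ge k$, the split can also be removed without any pruning. The proof only uses that $x_i\mapsto\tilde x_i$ is an involution preserving $\mu_i$. For a deterministic rule, $h_i$ is an indicator. We may then take $\tilde x_i=-x_i$ if $h_i(-x_i)=1$ and $\tilde x_i=x_i$ otherwise, which again does not involve $\sigma$. This variant gives up any group whose prototype would change under the reflection.
\end{remark}

\subsection{Comparison with the uncorrected filter}\label{sec:cost}

We now bound the cost of Step 5. In this subsection we assume that, for some $\ell\ge0$,
\begin{equation}\label{eq:floor}
\pi_i(a\mid t)\ge e^{-\ell}\quad\text{for all $i$, all $a\in C_i$ and all }t .
\end{equation}
For example, using the $\arg\max$ with probability $1-\epsilon$ and a uniformly random feature otherwise gives $\ell=\log(m/\epsilon)$. Groups of size one have $\ell=0$. Note that \eqref{eq:floor} implies $m\le e^\ell$.

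We use two standard facts. The normal tail $\bar\Phi$ satisfies
\begin{equation}\label{eq:tail}
\bar\Phi(v)\le\bar\Phi(u)\,e^{-(v^2-u^2)/2},\qquad 0\le u\le v .
\end{equation}
By \cite[Lemma 1]{LM}, for $t>0$,
\begin{equation}\label{eq:LM}
\PP(\chi^2_d\le d-2\sqrt{dt})\le e^{-t},\qquad \PP(\chi^2_d\ge d+2\sqrt{dt}+2t)\le e^{-t}.
\end{equation}
We write $\chi^2_d(u)$ for the $u$-quantile of $\chi_d^2$. The next lemma says that the swap is close to a reflection.

\begin{lem}\label{lem:mirror}
Under \eqref{eq:floor}, $|\tilde x_i^2-x_i^2|\le2\ell\tau$. If $x_i^2>2\ell\tau$, then $x_i$ and $\tilde x_i$ have opposite signs.
\end{lem}

\begin{proof}
Rescale so that $\tau=1$, drop the index, and let $\phi$ be the normal density. By \eqref{eq:swap}, the two tails of $h\phi$ at $\tilde x$ have the same masses as the two tails at $x$, in the opposite order. Since $e^{-\ell}\le h\le1$, the smaller of these masses is at least $e^{-\ell}\bar\Phi(|x|)$ and at most $\bar\Phi(|\tilde x|)$. Now \eqref{eq:tail} gives $\tilde x^2-x^2\le2\ell$, and the same argument applies with $x$ and $\tilde x$ exchanged. If $x>\sqrt{2\ell}$, then
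\[
\int_{-\infty}^{\tilde x}h\phi=\int_x^\infty h\phi\le\bar\Phi(x)<\tfrac12e^{-\ell}\le\int_{-\infty}^0h\phi,
\]
so $\tilde x<0$. The case $x<-\sqrt{2\ell}$ is symmetric.
\end{proof}

\subsubsection{Arbitrary signals}

For $\nu\ge1$ and $\alpha>0$, the \emph{residual bracket} is
\[
\kappa=1,\qquad \ut=\frac{\|y_\perp\|^2}{\chi^2_\nu(1-\alpha q/2)},\qquad \tau=\frac{\|y_\perp\|^2}{\chi^2_\nu(\alpha q/2)} .
\]
It satisfies \eqref{eq:cover}, and $\Delta=\tau/\ut-1$ is deterministic. Put $u=\sqrt{\log(2/(\alpha q))/\nu}$. If $u\le1/4$, then \eqref{eq:LM} gives
\[
\Delta\le\frac{4u+2u^2}{1-2u}\le9\sqrt{\frac{\log(2/(\alpha q))}{\nu}} .
\]

\begin{thm}\label{thm:res}
Assume \eqref{eq:floor}, use the residual bracket, and put $\psi(t)=\alpha+\Delta(\ell+1+2\log t)$. For every design, signal, noise level and antisymmetric statistic,
\begin{equation}\label{eq:same}
\PP(\hat S\ne\hat S_0)\le\psi(k),
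\end{equation}
and for every $t\ge1$,
\begin{equation}\label{eq:frac}
\E\Big[\frac{|\hat S_0\setminus\hat S|}{|\hat S_0|}\,\one\{|\hat S_0|\ge k/t\}\Big]\le3\sqrt{\psi(t)} .
\end{equation}
\end{thm}

Fix $q$ and let $\alpha\to0$ slowly enough. Then the bound \eqref{eq:same} tends to zero if $\nu/(1+\ell+\log k)^2\to\infty$. For bounded $\ell$ and $t$, the bound \eqref{eq:frac} tends to zero if $\nu\to\infty$, however large $k$ is. In both cases $\tau/\sigma^2\to1$ in probability, so $\hat S_0$ is the known-variance filter run with a consistent value of the variance.

\begin{proof}
The vectors $z$ and $z^{[i]}$ differ by a multiple of $B_i$. Let $\zeta_i=B_i^Tz/(\|B_i\|\sqrt\tau)$, which is standard normal, and put $\zeta_i=0$ if $B_i=0$. Then $\|z\|^2-\|z^{[i]}\|^2\le\tau\zeta_i^2$. Since $\|Y\|^2-\|Y^{[i]}\|^2=x_i^2-\tilde x_i^2$, Lemma \ref{lem:mirror} gives
\[
\delta_i=x_i^2-\tilde x_i^2-\big(\|z\|^2-\|z^{[i]}\|^2\big)\ge-\tau(2\ell+\zeta_i^2).
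\]
This bound does not involve $\beta$. As $\ut^{-1}-\tau^{-1}=\Delta/\tau$, we obtain $1-a_i\le\alpha+\Delta(\ell+\zeta_i^2/2)$.

For any set $A$ with $|A|\ge k/t$, Jensen's inequality gives
\[
\frac1{|A|}\sum_{i\in A}\zeta_i^2\le4\log\Big(\frac tk\sum_{i=1}^ke^{\zeta_i^2/4}\Big).
\]
The right side has expectation at most $4\log(\sqrt2\,t)$, because $\E e^{\zeta_i^2/4}\le\sqrt2$. Therefore
\begin{equation}\label{eq:avg}
\E\max_{|A|\ge k/t}\frac1{|A|}\sum_{i\in A}(1-a_i)\le\psi(t).
\end{equation}
By \eqref{eq:slack} and \eqref{eq:keep}, $\hat S=\hat S_0$ whenever $\xi\le\min_ia_i$. So \eqref{eq:avg} with $t=k$ proves \eqref{eq:same}.

For \eqref{eq:frac}, let $D\in[0,1]$ be the square root of the average of $1-a_i$ over $\hat S_0$. By Markov's inequality, the set $A=\{i\in\hat S_0:a_i\ge1-D\}$ has $|A|\ge(1-D)|\hat S_0|$. By \eqref{eq:slack} and \eqref{eq:keep}, $A\subset\hat S$ whenever $\xi\le(1-D)^2$. Averaged over $\xi$, the fraction lost is thus at most $D+2D$. Now apply the Cauchy-Schwarz inequality and \eqref{eq:avg}.
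\end{proof}

\subsubsection{Sparse signals}

When $\nu=0$ there is no residual. We use instead an upper bound for $\sigma^2$ that is valid for all signals and accurate for sparse ones. For a set $A$ of groups, let $V_A$ be the span of all $X_a$ and $\bar X_a$ with $a\in\bigcup_{i\in A}C_i$, so that $\dim V_A\le2m|A|$. Including the $\bar X_a$ makes $\dist(y,V_A)$ invariant under the swap of any group in $A$.

Fix $\alpha>0$, $b>0$ and an integer $0\le\bar k\le k$ with $2m\bar k<n$. Put
\[
Q(y)=\min_{|A|=\bar k}\dist(y,V_A)^2,\qquad c_*=\chi^2_{n-2m\bar k}\Big(\alpha q\Big/\binom k{\bar k}\Big).
\]
With an independent standard exponential variable $\xi'$, the \emph{sparse bracket} is
\[
\omega=\log(Q(y)/c_*)+b\,\xi',\qquad \tau=e^\omega,\qquad \ut=0 .
\]
The added noise hides the effect of one swap on $Q$, as in differential privacy \cite{DMNS}. For every $\beta$, the variable $\dist(y,V_A)^2/\sigma^2$ is noncentral chi-squared with at least $n-2m|A|$ degrees of freedom. It is therefore stochastically at least $\chi^2_{n-2m|A|}$, and a union bound proves \eqref{eq:cover}. Thus FDR control does not depend on sparsity or on the choice of $\bar k$.

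Let $k_1\ge1$ be the number of non-null groups. Let $\theta_i=u_i^TX\beta/\sigma$ be the signal along the chosen prototype after adjustment for the other groups.

\begin{thm}\label{thm:sparse}
Fix $\alpha,q\in(0,1)$. Consider a sequence of problems, with no condition on $\nu$, in which \eqref{eq:floor} holds, $k_1<\bar k$, and
\[
\rho:=\sqrt{\bar k\,\big(m+\log(ek/\bar k)\big)/n}\ \to\ 0 .
\]
Use the sparse bracket with $b=\sqrt\rho$.
\begin{enumerate}
\item[(i)] $\tau/\sigma^2\to1$ in probability, and $a_i=1-\alpha-o_P(1)$ uniformly over the groups with $\delta_i\ge0$.
\item[(ii)] Let $M\to\infty$. Among the groups with $\gamma_i\le1/2$ and $\gamma_i\theta_i^2\ge M(1+\ell)$, all but $o_P(k_1)$ have $\delta_i>0$.
\item[(iii)] Put $L=\log(k/k_1)$. Suppose that $k_1\to\infty$, that $\lambda_{\max}(G)\le\Lambda$ for every choice of prototypes, and that $\Lambda(1+\ell)=o(L)$. Suppose that, for a fixed $\lambda>0$, all but $o_P(k_1)$ of the non-null groups have $|\theta_i|\ge(1+2\lambda)\sqrt{2L}$. Take $\gamma_i=\gamma=\sqrt{(1+\ell)/(\Lambda L)}$ and
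\[
w=U^Ty-\sqrt\gamma\,GB^{-1}z,\qquad
W_i=\one\big\{|w_i|\ge(1+\lambda)\sqrt{2\tau L}\big\}\,\sign\big(w_i(x_i-\tilde x_i)\big).
\]
Then $W$ is antisymmetric, and $|\hat S\setminus H_0|/k_1\to1$ in probability.
\end{enumerate}
\end{thm}

Parts (i) and (ii) hold for every statistic. In (iii) one can take $\Lambda=1$ for mutually orthogonal groups, whatever the correlation within groups. The threshold $\sqrt{2L}$ cannot be lowered, even for an orthonormal design with known $\sigma$. Indeed, if the signals may be smaller than this by a fixed factor, then the minimax sum of the FDR and the expected fraction of missed signals tends to one \cite{ACR}.

\begin{proof}
(i) For each $i$, some set $A$ of size $\bar k$ contains $i$ and all non-null groups. Both $X\beta$ and $y^{[i]}-y$ lie in $V_A$, so $Q(y)$ and $Q(y^{[i]})$ are at most $\|\e\|^2$. Both are also at least
\[
Q_-=\min_{j,\ |A|=\bar k}\dist(y,V_{A\cup\{j\}})^2 .
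\]
This minimum involves at most $k\binom k{\bar k}\le e^{2n\rho^2}$ subspaces, each of dimension at most $4n\rho^2$. Since $n\rho^2\ge1$, \eqref{eq:LM} and a union bound show that, with probability at least $1-e^{-t}$,
\[
Q_-\ge\sigma^2n\big(1-4\rho^2-2\rho\sqrt{2+t}\big).
\]
In the same way, \eqref{eq:LM} gives $\|\e\|^2=\sigma^2n(1+O_P(\rho))$ and $c_*=n(1+O(\rho))$. Hence $\tau/\sigma^2\to1$ in probability, and the numbers $J_i=\log(Q(y^{[i]})/Q(y))$ satisfy $\max_i|J_i|=O_P(\rho)=o_P(b)$. Finally,
\[
\frac{\kappa(\omega\mid y^{[i]})}{\kappa(\omega\mid y)}=e^{J_i/b}\,\one\{\xi'\ge J_i/b\},
\]
which tends to one in probability, uniformly in $i$. This proves (i). From now on we work on an event, of probability tending to one, on which $\tau/\sigma^2=1+o(1)$.

(ii) The groups in question are non-null. The vector $u_i$ takes at most $e^\ell$ values, and $\|B_i\|\le1$. So each group satisfies
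\[
|u_i^T\e|\le M^{1/4}\sigma\sqrt{1+\ell},\qquad |B_i^Tz|\le M^{1/4}\sqrt\tau
\]
except with probability at most $2e^{\ell-\sqrt M(1+\ell)/2}+2e^{-\sqrt M/2}=o(1)$. By Markov's inequality, only $o_P(k_1)$ non-null groups violate these bounds. For the remaining groups with $\gamma_i\le1/2$ and $\gamma_i\theta_i^2\ge M(1+\ell)$, we have, uniformly,
\begin{equation}\label{eq:good}
u_i^Ty=\sigma\theta_i(1+o(1)),\qquad x_i=\sqrt{\gamma_i}\,u_i^Ty\,(1+o(1)),\qquad \tilde x_i=-x_i(1+o(1)).
\end{equation}
The second relation uses $x_i=\sqrt{\gamma_i}\,u_i^Ty+B_i^Tz$, and the third uses Lemma \ref{lem:mirror}. Therefore
\[
u_i^Ty^{[i]}=u_i^Ty+\sqrt{\gamma_i}(\tilde x_i-x_i)=\big(1-2\gamma_i(1+o(1))\big)\,u_i^Ty .
\]
The factor has absolute value less than one, so $\delta_i>0$.

(iii) We have $\gamma\Lambda\to0$, so $B=(I-\gamma G)^{1/2}$ is eventually well defined and invertible. The linear map $Y\mapsto w$ vanishes on every $d_j$. Hence $w$ is unchanged by swaps, and $W$ is antisymmetric. Given $(y,P,\omega)$, the difference $w_i-u_i^Ty$ is centered normal with variance
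\[
\tau\gamma\,(GB^{-2}G)_{ii}\le\tau\varsigma^2,\qquad \varsigma^2:=\frac{\gamma\Lambda}{1-\gamma\Lambda}\to0,
\]
where we used $G^2\preceq\Lambda G$ and $G_{ii}=1$.

If a null group has $W_i\ne0$, then
\[
|u_i^T\e|\ge(1+\lambda/3)\sigma\sqrt{2L}\qquad\text{or}\qquad |w_i-u_i^Ty|\ge(\lambda/3)\sqrt{2\tau L}.
\]
These events have total probability at most $2e^{\ell-(1+\lambda/3)^2L}+2e^{-\lambda^2L/(9\varsigma^2)}=o(e^{-L})$. As $ke^{-L}=k_1$, only $o_P(k_1)$ null groups have $W_i\ne0$.

Now apply the proof of (ii) with $M=\gamma L/(1+\ell)\to\infty$. There is a set $A$ of $k_1-o_P(k_1)$ non-null groups that satisfy \eqref{eq:good}, $\delta_i>0$, $|\theta_i|\ge(1+2\lambda)\sqrt{2L}$ and $|w_i-u_i^Ty|\le\sqrt\tau$. All of them have $W_i=1$. Thus only $o_P(k_1)$ groups have $W_i=-1$. Since $k_1\to\infty$, we get $T=1$ with probability tending to one, and $1+N=o_P(k_1)$. By (i), with probability tending to one, $1+N\le qa_i|A|$ for all $i\in A$. Then $A\subset\hat S$ by \eqref{eq:keep}.
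\end{proof}

\begin{remark}
Computing $Q$ is a best subset problem. The union bound covers all sets $A$ at once, so Theorem \ref{thm:main} still applies if the minimizer is replaced by the output of any deterministic algorithm, such as forward selection. Theorem \ref{thm:sparse} is proved only for the exact minimizer.
\end{remark}

\section{Some limits of knockoff filters}\label{sec:limits}

In this section, $X$ has orthonormal columns and the groups have size one, so $p=k$ and $\nu=n-k$. With $\gamma_i=1/2$, Step 3 gives $Z_i=X_i^Ty$ and $\tilde Z_i=-z_i$. The Lasso path statistic is then
\[
W_i^*=\max(|Z_i|,|z_i|)\,\sign(|Z_i|-|z_i|).
\]

\subsection{Exact null signs need residual degrees of freedom}

For a statistic $W$, let $\varphi_j(t)$ be the expectation of $\sign W_j$ when $\sigma=1$, $\beta_j=t$ and all other coefficients vanish. The number $\varphi_j''(0)$ measures how the sign responds to a weak signal of unknown direction. For $W^*$ with known variance,
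\[
\varphi_j''(0)=\E\big[(Z_j^2-1)\sign(Z_j^2-z_j^2)\big]=\tfrac12\E|Z_j^2-z_j^2|=2/\pi,
\]
where the expectations are taken at $\beta=0$.

\begin{prop}\label{prop:signs}
Let $W$ be any function of $y$ and of independent randomness whose law does not depend on $(\beta,\sigma)$. Suppose that $W^{[j]}$ has the same law as $W$ for all $(\beta,\sigma)$ and all $j$ with $\beta_j=0$. Then
\[
\sum_{j=1}^k|\varphi_j''(0)|\le\nu .
\]
\end{prop}

Thus exact null signs with the sensitivity of known-variance knockoffs require $\nu\ge2k/\pi$, and the average sensitivity tends to zero when $\nu=o(k)$. For $\nu\le k$ the bound is attained up to the factor $2/\pi$, by using the $\nu$ residual coordinates as knockoffs for $\nu$ of the features.

\begin{proof}
Put $\eta_j=\sign W_j$ and $\eta_A=\prod_{j\in A}\eta_j$ for nonempty $A$. By hypothesis, $\E\eta_A=0$ whenever $A$ contains a null index. Write $\E_0$ for expectation at $\beta=0$, $\sigma=1$. As $\eta_A$ is bounded, we may differentiate the Gaussian density under the integral. Differentiating in $\sigma$ at $\beta=0$ gives $\E_0[\eta_A\|y\|^2]=0$. Differentiating twice in $\beta_j$ shows that $\E_0[\eta_AZ_j^2]$ equals $\varphi_j''(0)$ if $A=\{j\}$, and equals zero otherwise.

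Let $\epsilon_j=\sign\varphi_j''(0)$. Using $\|y_\perp\|^2=\|y\|^2-\sum_jZ_j^2$ and expanding the product, we get
\[
0\le\E_0\Big[\|y_\perp\|^2\prod_j(1+\epsilon_j\eta_j)\Big]=\nu-\sum_j|\varphi_j''(0)| . \qedhere
\]
\end{proof}

\subsection{Sharpness of the conditions on the sample size}

The next result covers the residual bracket and the usual estimate $\tau=\|y_\perp\|^2/\nu$.

\begin{prop}\label{prop:plug}
Fix $q$, let $k\to\infty$, and suppose that $1\le\nu=o(\log^2k)$. Let $\tau$ be any deterministic positive multiple of $\|y_\perp\|^2$. At $\beta=0$, the uncorrected knockoff+ filter has FDR at least $1/2-o(1)$ for at least one of the statistics $W^*$ and $-W^*$.
\end{prop}

At $\beta=0$ the FDR is the probability of a nonempty selection. So any procedure with FDR at most $q$ differs from that uncorrected filter with probability at least $1/2-q-o(1)$. For $q<1/2$, the order $\log^2k$ obtained from \eqref{eq:same} therefore cannot be lowered by any other correction.

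\begin{proof}
By Stirling's formula, the density of $\log\chi^2_\nu$ is at most $\sqrt{\nu/(4\pi)}$. Hence $r=\max(\tau/\sigma^2,\sigma^2/\tau)$ satisfies $(r-1)\log k\to\infty$ in probability.

Given $\tau$, the variables $Z_i\sim N(0,\sigma^2)$ and $z_i\sim N(0,\tau)$ are all independent. Choose $u$ with $2\bar\Phi(u)=k^{-1/2}$, so that $u^2\sim\log k$, and put $t=u\max(\sigma,\sqrt\tau)$. In the sample with the larger variance, $\sqrt k\,(1+o_P(1))$ entries exceed $t$ in absolute value. In the other sample, \eqref{eq:tail} bounds the conditional expected number by $\sqrt k\,e^{-(r-1)u^2/2}$, so the number is $o_P(\sqrt k)$. For the statistic that favors the first sample, the ratio in \eqref{eq:T} at $t$ is therefore $o_P(1)$. With probability tending to one, at least one of the two filters makes a selection.
\end{proof}

Finally, when $\nu$ is bounded and the signal is dense, no procedure can match the known-variance filter. Let $K_\nu$ be the distribution function of $\chi_\nu^2$.

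\begin{prop}\label{prop:dense}
Fix $q\in(0,1)$ and $v>0$, let $\sigma=1$, and draw $\beta\sim N(0,vI_k)$. Any procedure whose FDR is at most $q$ for all $(\beta,\sigma)$ satisfies
\[
\PP(\hat S\ne\emptyset)\le K_\nu\big((1+v)K_\nu^{-1}(q)\big)<1
\]
if $\nu\ge1$, and $\PP(\hat S\ne\emptyset)\le q$ if $\nu=0$. In contrast, as $k\to\infty$, the known-variance knockoff+ filter with $W^*$ selects at least a fixed positive fraction of the features with probability tending to one.
\end{prop}

\begin{proof}
Compare this model with $\beta=0$, $\sigma^2=1+v$, under which $\PP(\hat S\ne\emptyset)\le q$. In both models $Z\sim N(0,(1+v)I_k)$, independently of $y_\perp$. If $\nu=0$, the two laws of $y$ coincide. Otherwise, by the Neyman-Pearson lemma, the most powerful test of level $q$ rejects when $\|y_\perp\|^2\le(1+v)K_\nu^{-1}(q)$. Its power is the stated bound.

With known variance, the $W_i^*$ are i.i.d., and $\PP(W_i^*\le-t)/\PP(W_i^*\ge t)\to0$ as $t\to\infty$ by \eqref{eq:tail}. Fix $t$ for which this ratio is below $q$, and apply the law of large numbers.
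\end{proof}

\section{Concluding Remarks}

We have shown that exact group FDR control with prototype knockoffs needs neither data splitting nor more observations than features. Exact null signs cannot be kept in this range without losing sensitivity, but an inequality for single swaps is enough. The pruning that it requires is negligible for every statistic once $n-p\gg\log^2k$. For sparse signals it preserves the optimal detection threshold even at $n=p$.

Some restrictions remain. The noise is Gaussian, and each prototype may depend on the response only through the marginal correlations of its own group. The bounds on the pruning assume slightly randomized prototypes, although FDR control does not. The semidefinite constraint on $\Gamma$ is still present, so we do not address the loss of power for ill conditioned designs described in \cite{LF}. Our results are theoretical, and we have not compared the methods numerically at moderate sample sizes.

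\end{document}
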